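\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newenvironment{Proof}{{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Short proofs for amplitude and frequency operators]
{Short proofs of the interpolation theorems\\
for amplitude and frequency operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chunaev and Danchenko showed that a sum $\sum_{k=1}^n\mu_kh(\lambda_kz)$,
corrected by a binomial $c_1z^{n-1}+c_2z^{2n-1}$, can interpolate an analytic
function at the origin with multiplicity $2n$. In this way they obtained
$n$-node formulas for differentiation and extrapolation that are exact up to
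degree $2n-1$. We give short self-contained proofs of these three results.
Both formulas are read off from one partial fraction identity, which yields the
frequencies, the amplitudes and the remainder at once and needs neither Hankel
determinants nor a solvability criterion. For the general theorem we make precise
in what sense the regularizing parameters must be large, and show by an example
that this is necessary. We also confirm the conjecture that the admissible
parameters are dense.
\end{abstract}

\maketitle

\section{Introduction and formulation of the problem}

Let $n\in\mathbb N$, and let the functions
$$
h(z)=\sum_{m=0}^\infty h_mz^m,\qquad f(z)=\sum_{m=0}^\infty s_mh_mz^m
$$
be analytic at the origin. Extending the $h$-sums of \cite{Dan}, Chunaev and
Danchenko \cite{CD} interpolate $f$ by \textit{amplitude and frequency sums}
$$
\sum_{k=1}^n\mu_kh(\lambda_kz)=\sum_{m=0}^\infty S_mh_mz^m,\qquad
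S_m:=\sum_{k=1}^n\mu_k\lambda_k^m,\qquad \mu_k,\lambda_k\in\mathbb C.
$$
Interpolation of multiplicity $2n$ leads to the equations $S_m=s_m$,
$m=\overline{0,2n-1}$, which may be inconsistent. In \cite{CD} they are therefore
replaced by the \textit{varied moment problem}
\begin{equation}\label{mom}
S_m=s_m+\tau_m,\qquad m=\overline{0,2n-1},
\end{equation}
where $\tau_{n-1}=p$, $\tau_{2n-1}=q$ and all other $\tau_m$ are zero. A solution
is called \textit{regular} if the frequencies $\lambda_k$ are distinct and the
amplitudes $\mu_k$ are non-zero. By comparison of Taylor coefficients, every
solution of (\ref{mom}) gives
\begin{equation}\label{int}
\begin{gathered}
f(z)=\sum_{k=1}^n\mu_kh(\lambda_kz)-p\,h_{n-1}z^{n-1}-q\,h_{2n-1}z^{2n-1}+r_n(z),\\
r_n(z)=\sum_{m=2n}^\infty(s_m-S_m)h_mz^m=O(z^{2n}).
\end{gathered}
\end{equation}
In particular, $r_n\equiv0$ if $h$ is a polynomial of degree $\le 2n-1$.

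There are three main results in \cite{CD}. Theorem~2 there says that (\ref{mom})
has a regular solution for large $p$ and $q$. Theorems~4 and~5 give explicit
solutions for differentiation ($f(z)=zh'(z)$, $s_m=m$) and for extrapolation
($f(z)=h(az)$, $s_m=a^m$). All three proofs rest on the regularity criterion of
Sylvester and Lyubich \cite{Lyu} and on the analysis of a determinant of order
$n+1$. Later accounts of this work are given in \cite{DKC,Chu}; we know of no
other proofs.

We prove the three results as Theorems~\ref{th-reg}, \ref{th-diff}
and~\ref{th-ext}, using nothing beyond textbook algebra and analysis. Two points in
the original statements need correction. In the first theorem $p$ and $q$ cannot
be taken large with no relation between them (Example~\ref{ex-counter}), and in the
third a strict inequality becomes an equality when $n=1$. Everything else is proved
as stated or in a stronger form. Sections~\ref{sec-id}--\ref{sec-ext}, which
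contain the chief simplification, do not depend on Section~\ref{sec-reg}.

\section{Regularization of the interpolation problem}\label{sec-reg}

{\bf \thesection.1. Large parameters.} As noted in \cite[\S4.2]{CD}, the problem
(\ref{mom}) with all $s_m=0$ is solved by scaled roots of unity. We reduce the
general case to this one by a change of scale. The computation of the Jacobian
below is standard (see, for instance, \cite{BY}). Put
$M:=\max_{0\le m\le 2n-1}|s_m|$.

\begin{lemma}\label{lem-scale}
There is $K=K(n)>0$ such that $(\ref{mom})$ has a regular solution whenever
\begin{equation}\label{large}
|q|>KM,\qquad |p|^{2n-1}>(KM)^n|q|^{n-1}.
\end{equation}
\end{lemma}

\begin{Proof}
The map $(\mu,\lambda)\mapsto(S_0,\ldots,S_{2n-1})$ sends the regular point
$\lambda_k=\exp(2\pi ik/n)$, $\mu_k=\lambda_k/n$ to the vector $(e_m)$ with
$e_{n-1}=e_{2n-1}=1$ and all other $e_m=0$. Its Jacobian matrix at this point is
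non-singular. Indeed, a linear relation between the rows is a polynomial $P$ of
degree $\le2n-1$ with $P(\lambda_k)=\mu_kP'(\lambda_k)=0$ for all $k$, so
$P\equiv0$. By the inverse function theorem there is $K=K(n)$ such that each vector
$(e_m+\varepsilon_m)$ with all $|\varepsilon_m|<1/K$ is the image of a regular point.

Choose $r$ with $r^n=q/p$ and put $w_m:=p\,r^{m+1-n}$, so that $w_me_m=\tau_m$.
The conditions (\ref{large}) say that $|w_{2n-1}|$ and $|w_0|$ exceed $KM$. Hence so
do all the intermediate terms of the geometric progression $|w_m|$. Thus there is a
regular point $(\alpha,\beta)$ with $\sum_k\alpha_k\beta_k^m=e_m+s_m/w_m$,
$m=\overline{0,2n-1}$. Then $\mu_k=w_0\alpha_k$, $\lambda_k=r\beta_k$ is a regular
solution of (\ref{mom}).
\end{Proof}

\medskip

{\bf \thesection.2. Variation of the last moment.} Now fix $p$. The matrix
$\mathbf H:=(s_{i+j}+\tau_{i+j})_{i,j=0}^{n-1}$ does not contain $q$, and its
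determinant is a polynomial in $p$ with the leading term $\pm p^n$. Let $\Pi$ be the
set of its roots, at most $n$ in number. If $p\notin\Pi$, then \textit{every}
solution of (\ref{mom}) is regular, since otherwise
$\mathbf H=\sum_k\mu_k(\lambda_k^{i+j})_{i,j}$ would be a sum of fewer than $n$
matrices of rank one.

The next lemma is known in substance from the Vandermonde factorization of Hankel
matrices (see \cite{HR,BLV}, and \cite[\S2.4]{GSY} for the pencil $A-qB$ used
below). We include a complete proof.

\begin{lemma}\label{lem-pencil}
If $p\notin\Pi$, then $(\ref{mom})$ has a regular solution for all $q\in\mathbb C$
with at most $2n-2$ exceptions.
\end{lemma}

\begin{Proof}
Define a linear functional by $L_q(\lambda^m):=s_m+\tau_m$, $m=\overline{0,2n-1}$.
Let $P$ range over the polynomials of degree $<n$, and let $[P]$ be the coefficient
of $\lambda^{n-1}$ in $P$. Since $\mathbf H$ is invertible, there are a monic
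polynomial $A$ of degree $n$ and a polynomial $B\not\equiv0$ of degree $<n$ such that
$$
L_0(AP)=0,\qquad L_0(BP)=[P]\qquad\text{for all }P.
$$
For $G:=A-qB$ we then have $L_q(GP)=L_0(GP)+q[P]=0$. Suppose that $G$ has simple
roots $\lambda_k$, and let $\ell_k$ be the Lagrange basis polynomials for these
nodes. For $m\le2n-1$, division by $G$ gives
$\lambda^m=GP+\sum_k\lambda_k^m\ell_k$ with some $P$. Applying $L_q$, we obtain
(\ref{mom}) with $\mu_k=L_q(\ell_k)$.

It remains to count the $q$ for which $G$ has a multiple root. The polynomials $A$
and $B$ have no common root, because $A=(\lambda-c)A_1$, $B=(\lambda-c)B_1$ would give
$$
1=L_0(BA_1)=L_0(AB_1)=0.
$$
So if $c$ is a multiple root of $G$, then $B(c)\ne0$, $q=A(c)/B(c)$ and
$(A'B-AB')(c)=0$. The polynomial $A'B-AB'$ has degree at most $2n-2$, and it is
non-zero since $\deg B<\deg A$.
\end{Proof}

\medskip

{\bf \thesection.3. The regularization theorem.} The two lemmas and (\ref{int})
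give the following result.

\begin{theorem}\label{th-reg}
The problem $(\ref{mom})$ has a regular solution, and hence
$$
f(z)=c_1z^{n-1}+c_2z^{2n-1}+\sum_{k=1}^n\mu_kh(\lambda_kz)+O(z^{2n})
$$
with $c_1=-ph_{n-1}$ and $c_2=-qh_{2n-1}$, in each of the following cases:

{\rm (a)} $p$ and $q$ satisfy $(\ref{large})$;

{\rm (b)} $p\notin\Pi$, and $q$ avoids a set of at most $2n-2$ points depending on $p$.
\end{theorem}

\begin{remark}
By (a), one may take $p$ and $q$ large together with $|q/p|\le C$, and the threshold
then depends only on $n$, $M$ and $C$. One may also fix a large $q$ and take any
sufficiently large $p$, by (a), or fix a large $p$ and take any sufficiently large
$q$, by (b). Moreover, (b) shows that the admissible pairs $(p,q)$ are dense in
$\mathbb C^2$, as conjectured in \cite[\S4.2]{CD}, and it gives \cite[Theorem~3]{CD}
without the hypothesis on multiple roots made there.
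\end{remark}

One could also read \cite[Theorem~2]{CD} as saying that a lower bound on
$\min\{|p|,|q|\}$ alone is sufficient. This reading is false for every $n\ge2$.

\begin{example}\label{ex-counter}
Let $n\ge2$, $f\equiv1$ and $h(z)=e^z$, so that $s_0=1$ and all other $s_m=0$. For
$c\ne0$ put
$$
p=\frac{c^{n-1}}{n},\qquad q=-\frac{c^{2n-1}}{n(n-1)}.
$$
Suppose that (\ref{mom}) has a solution, and let
$G(\lambda)=\prod_k(\lambda-\lambda_k)=\sum_jg_j\lambda^j$. The equalities
$\sum_jg_jS_{i+j}=\sum_k\mu_k\lambda_k^iG(\lambda_k)=0$, $i=\overline{0,n-1}$, read
$$
g_0+pg_{n-1}=0,\qquad pg_j=0\quad(1\le j\le n-2),\qquad pg_0+q=0.
$$
Hence $(n-1)G(\lambda)=(n-1)\lambda^n-nc\lambda^{n-1}+c^n$, which has the double root
$c$. But $\det\mathbf H=\pm p^n\ne0$, so the solution must be regular. Thus there is
no solution at all, although $p,q\to\infty$ as $c\to\infty$. Since
$|p|^{2n-1}/|q|^{n-1}$ is constant here, the ratio of the exponents in (\ref{large})
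is sharp.
\end{example}

\section{A partial fraction identity for amplitudes and frequencies}\label{sec-id}

Following Ramanujan \cite{Ram}, we collect the moments in the rational function
$$
\sum_{k=1}^n\frac{\mu_k}{\lambda-\lambda_k}=\sum_{m=0}^\infty\frac{S_m}{\lambda^{m+1}}
\qquad(|\lambda|\text{ large}).
$$
In the same way the sequences $a^m$ and $m$ correspond to $(\lambda-a)^{-1}$ and
$(\lambda-1)^{-2}$. The variation $\tau_m$, $m\le 2n-1$, is produced by
\textit{any} fraction $p/(\lambda^n-\varphi(\lambda))$ with rational $\varphi$ and
$\varphi(\infty)=q/p$. The idea is to choose $\varphi$ so that this fraction cancels
the pole at $a$ (or at $1$) and leaves just $n$ poles.

\begin{lemma}\label{lem-id}
Let $a\in\mathbb C$, $d\in\mathbb N$, $p\ne0$ and $\gamma\ne0$. Put $y:=\lambda-a$ and
$V(\lambda):=y^d-\gamma$. Suppose that a polynomial $T$ of degree $\le d$ satisfies
\begin{equation}\label{cond}
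(\lambda^n+py^d)\,V=T+O(y^{2d}),\qquad y\to0.
\end{equation}
Then $G:=(\lambda^nV-T)/y^d$ is a monic polynomial of degree $n$, and $G(a)\ne0$. If
its roots $\lambda_k$ are simple, then
\begin{equation}\label{id}
\frac1{y^d}+\frac{p}{\lambda^n-T/V}=\sum_{k=1}^n\frac{\mu_k}{\lambda-\lambda_k},
\qquad \mu_k:=\frac{p\,V(\lambda_k)}{(\lambda_k-a)^d\,G'(\lambda_k)},
\end{equation}
and all $\mu_k$ are non-zero unless $V$ and $T$ have a common root.
\end{lemma}

\begin{Proof}
Dividing (\ref{cond}) by $y^d$, we get $G+pV=y^dN$ with a polynomial $N$. So $G$ is a
polynomial, monic of degree $n$ because $\deg T\le d$, and $G(a)=p\gamma$. The left
side of (\ref{id}) equals
$$
\frac{G+pV}{y^dG}=\frac NG.
$$
It vanishes at infinity and has the residue $\mu_k$ at $\lambda_k$, which proves
(\ref{id}). Finally, if $\mu_k=0$, then $\lambda_k$ is a root of $V$ and hence of
$T=\lambda^nV-y^dG$.
\end{Proof}

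\medskip

Since $T/V$ is bounded at infinity, the geometric series turns (\ref{id}) into
\begin{equation}\label{exp}
\sum_{m=0}^\infty\frac{S_m}{\lambda^{m+1}}=\frac1{(\lambda-a)^d}+\frac p{\lambda^n}
+\frac{pT}{V}\cdot\frac1{\lambda^{2n}}+O(\lambda^{-3n}),\qquad\lambda\to\infty.
\end{equation}

\section{Application to numerical differentiation}\label{sec-diff}

{\bf \thesection.1. Choice of the parameters.} Let $n\ge3$, $p\ne0$, $a=1$, $d=2$ and
$b:=\binom n2+p$. The left side of (\ref{cond}) is
\begin{multline*}
\left(1+ny+by^2+\tbinom n3y^3+O(y^4)\right)(y^2-\gamma)\\
=-\gamma-\gamma ny+(1-\gamma b)y^2+\left(n-\gamma\tbinom n3\right)y^3+O(y^4).
\end{multline*}
We choose $\gamma$ to remove the cubic term. Thus (\ref{cond}) holds with
$$
\gamma=\frac6{(n-1)(n-2)},\qquad T=V-\gamma y(n+by).
$$
As $\lambda\to\infty$, we have
\begin{equation}\label{q}
\frac{pT}V=q-\frac{\gamma np}{\lambda}+O(\lambda^{-2}),\qquad
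q:=p(1-\gamma b)=-\frac{2p\,(3p+n^2-1)}{(n-1)(n-2)}.
\end{equation}
The polynomial of Lemma~\ref{lem-id} is
\begin{equation}\label{Gdiff}
G(\lambda)=\lambda^n-\gamma\,\frac{\lambda^n-1-n(\lambda-1)}{(\lambda-1)^2}+\gamma b-1.
\end{equation}

\medskip

{\bf \thesection.2. The differentiation theorem.}

\begin{theorem}\label{th-diff}
Let $n\ge3$. For all $p\in\mathbb C$ with at most $n+2$ exceptions, the roots
$\lambda_k$ of $(\ref{Gdiff})$ are distinct, the amplitudes $\mu_k$ in $(\ref{id})$
are non-zero, and every $h$ analytic at the origin satisfies
$$
zh'(z)=\sum_{k=1}^n\mu_kh(\lambda_kz)-p\,h_{n-1}z^{n-1}-q\,h_{2n-1}z^{2n-1}+r_n(z),
$$
where $q$ is given by $(\ref{q})$ and
$$
r_n(z)=\sum_{m=2n}^\infty(m-S_m)h_mz^m=\frac{6np}{(n-1)(n-2)}\,h_{2n}z^{2n}+O(z^{2n+1}).
$$
The numbers $\lambda_k$ and $\mu_k$ depend only on $p$ and $n$, and $r_n\equiv0$ for
polynomials $h$ of degree $\le2n-1$.
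\end{theorem}

\begin{Proof}
Exclude $p=0$. By (\ref{Gdiff}), $G=G_0+\gamma p$, where $G_0$ does not depend on $p$.
A multiple root $c$ of $G$ is a root of $G_0'$ and forces $p=-G_0(c)/\gamma$; this
excludes at most $n-1$ values of $p$. At a common root of $V$ and $T$ we have
$y^2=\gamma$ and $by=-n$, so $\gamma b^2=n^2$; this excludes at most two more.

For all other $p$, Lemma~\ref{lem-id} applies. Substituting (\ref{q}) and
$(\lambda-1)^{-2}=\sum m\lambda^{-m-1}$ into (\ref{exp}), we find that $S_m=m+\tau_m$
for $m\le2n-1$ and $S_{2n}=2n-\gamma np$. It remains to use (\ref{int}) with $s_m=m$.
\end{Proof}

\begin{remark}
This contains \cite[Theorem~4]{CD}, which asserts that admissible $p$ outside a
certain three-point set $\hat\Pi$ exist arbitrarily close to any $p_0\in\mathbb C$.
Indeed, our $q$ is the number $q_0(p)$ of that theorem. The equalities
$1+ny+(n-1)y^2=(n-1)\lambda^2-(n-2)\lambda$ and $\gamma b-1=\gamma(n-1)+2+\gamma p$
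bring (\ref{Gdiff}) to the form used there,
$$
G(\lambda)=\lambda^n-\gamma\,
\frac{\lambda\left(\lambda^{n-1}-(n-1)\lambda+n-2\right)}{(\lambda-1)^2}+2+\gamma p.
$$
The amplitudes are also the same, because for distinct $\lambda_k$ the first $n$
equations of (\ref{mom}) determine them uniquely.
\end{remark}

\begin{example}
For $n=4$ and $p=-1$ we have $\gamma=1$ and $q=4$, and (\ref{id}) becomes
$$
\sum_{k=1}^4\frac{\mu_k}{\lambda-\lambda_k}
=\frac{(\lambda+1)^2}{\lambda^4-\lambda^2-2\lambda+1}.
$$
Long division gives $(S_0,\ldots,S_9)=(0,1,2,2,4,5,6,11,12,18)$. Hence
$r_4(z)=-4h_8z^8-9h_9z^9+\cdots$, in agreement with \cite[\S5.5]{CD}.
\end{example}

\section{Application to numerical extrapolation}\label{sec-ext}

{\bf \thesection.1. Choice of the parameters.} Let $a>0$, $p>0$ and $d=1$. The left
side of (\ref{cond}) is now
$$
-\gamma a^n+\left(a^n-\gamma(na^{n-1}+p)\right)y+O(y^2).
$$
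We choose $\gamma$ to remove the linear term. Thus (\ref{cond}) holds with
$\gamma=a^n/(na^{n-1}+p)$ and $T=-\gamma a^n$, and
\begin{equation}\label{Gext}
G(\lambda)=\lambda^n-\gamma\,\frac{\lambda^n-a^n}{\lambda-a}
=\lambda^n\Bigl(1-\gamma\sum_{j=1}^n\frac{a^{j-1}}{\lambda^j}\Bigr).
\end{equation}
We also put
$$
\delta:=\Bigl(\frac{n\gamma}a\Bigr)^{1/n}=\Bigl(1+\frac p{na^{n-1}}\Bigr)^{-1/n}<1.
$$

\medskip

{\bf \thesection.2. The extrapolation theorem.} The passage to a trinomial and the
two elementary estimates in the following proof are adapted from
\cite[\S\S6.3--6.5]{CD}.

\begin{theorem}\label{th-ext}
Let $a>0$ and $p>0$. The roots $\lambda_k$ of $(\ref{Gext})$ are distinct, and the
amplitudes $\mu_k$ in $(\ref{id})$ are non-zero; both depend only on $a$, $p$ and $n$.
We have $|\lambda_k|<\delta a$ for $n\ge2$, and $\lambda_1=\delta a$ for $n=1$. If $h$
is analytic in the disc $|z|<\rho$, then for $|z|<\rho/a$
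$$
h(az)=\sum_{k=1}^n\mu_kh(\lambda_kz)-p\,h_{n-1}z^{n-1}+r_n(z),\qquad
|r_n(z)|\le\sum_{m=2n}^\infty|h_m||az|^m.
$$
In particular, $r_n\equiv0$ for polynomials $h$ of degree $\le2n-1$.
\end{theorem}

\begin{Proof}
A multiple root of $G$ is non-zero and is a root of the derivative of
$(\lambda-a)G=\lambda^{n+1}-(a+\gamma)\lambda^n+\gamma a^n$, so it is positive. But the
last factor in (\ref{Gext}) has a positive derivative for $\lambda>0$. Hence all the
roots are simple. Since $T$ is a non-zero constant, Lemma~\ref{lem-id} gives
$\mu_k\ne0$. Also $T/V=O(1/\lambda)$, so (\ref{exp}) yields (\ref{mom}) with $s_m=a^m$
and $q=0$.

If $n=1$, then $\lambda_1=\gamma=\delta a$. If $n\ge2$ and $|\lambda|\ge\delta a$, then
$G(\lambda)\ne0$, because
$$
\gamma\sum_{j=1}^n\frac{a^{j-1}}{|\lambda|^j}\le\frac\gamma a\sum_{j=1}^n\delta^{-j}
<\frac{n\gamma}{a}\,\delta^{-n}=1.
$$
Thus (\ref{int}) is valid for $|z|<\rho/a$.

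Finally, $S_m=a^m$ for $n\le m\le2n-1$, and the equalities $G(\lambda_k)=0$ give
$S_m=\gamma\sum_{j=1}^na^{j-1}S_{m-j}$ for $m\ge2n$. Since $n\gamma<a$, induction shows
that $0\le S_m\le a^m$ for all $m\ge n$. So $|a^m-S_m|\le a^m$ in (\ref{int}), which
proves the bound for $r_n$.
\end{Proof}

\begin{example}
For $n=2$, $a=1/2$ and $p=2$ we have $\gamma=1/12$ and
$G(\lambda)=(\lambda+\frac16)(\lambda-\frac14)$. The formula (\ref{id}) gives the
amplitudes $-27/5$ and $32/5$, as in \cite[\S6.5]{CD}.
\end{example}

\section{On the determinantal method}

We close by listing the steps of the original proofs that are no longer needed. For
each of the two formulas, the proof in \cite{CD} computes the characteristic
polynomial of an auxiliary $n\times n$ matrix to find the leading coefficient of a
determinant. It then states the other coefficients for general $p$ and $q$ and refers
to a substitution into $n$ linear equations to check them. Next it specializes $q$ and
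applies the Sylvester--Lyubich criterion. The amplitudes come from the inverse of a
Vandermonde matrix, and the leading term of the differentiation remainder requires a
further summation.

Here Lemma~\ref{lem-id} and at most four terms of the binomial expansion replace all
of these steps. The same lemma gives the amplitudes in closed form. It also explains
the constants $6/((n-1)(n-2))$ and $a^n/(na^{n-1}+p)$: each is the value of $\gamma$
that removes one Taylor coefficient in (\ref{cond}).

\end{document}
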